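\documentclass[a4paper,11pt]{article}
\usepackage[width=16cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\slope}[1]{|\partial #1|}
\DeclareMathOperator{\dom}{dom}
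\newcommand{\cdom}[1]{\overline{\dom(#1)}}

\title{Monotone convergence and existence of limit flows for metric gradient systems via weighted minimising movements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of gradient flows in complete metric spaces, understood in the sense of evolution variational inequalities (EVI).
For every nondecreasing sequence of functionals that generate $\mathrm{EVI}_\lambda$ flows and have a proper supremum, we prove that the flows converge and that the supremum generates the limit flow.
No compactness, weak topology or curvature bound is assumed. This answers a question of Muratori and Savar\'e.
The result extends to inverse limits, where the space and the distance vary as well, and comes with a space-independent bound on the number of fluctuations.
We also show that a $\Gamma$-limit generates an EVI flow whenever the slopes satisfy a limsup inequality, without any convexity hypothesis on the limit, and we deduce a metric version of Mosco's criterion.
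The main obstacle in the monotone case is that the Moreau--Yosida regularisations need not converge to those of the supremum.
\end{abstract}

{\small
\noindent\textit{Keywords and phrases:} gradient systems, evolution variational inequalities, monotone convergence, $\Gamma$-convergence, inverse limits, minimising movements.

\noindent\textit{MSC 2020:} 49J45, 49J40, 47H20, 47J35, 35A15.}

\section{Introduction}

Singular energies often arise as increasing limits of more regular ones. This happens when a constraint is enforced by penalisation, when a singular interaction is truncated, or when an infinite system is exhausted by finite subsystems.
In a Hilbert space, such approximations are always compatible with the dynamics: if convex, lower semicontinuous energies increase to a proper limit, their gradient flows converge.
Many dissipative evolutions, however, take place in nonlinear state spaces, such as spaces of probability measures or infinite-dimensional spaces with a lower curvature bound.

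We consider this question in an arbitrary complete metric space $(X,\sfd)$. Given $\lambda\in\R$ and an energy $\phi:X\to(-\infty,+\infty]$, the gradient flow is described by the \textit{evolution variational inequality}
\begin{equation}\label{EQ:evi}\tag{\textsf{EVI}}
 \frac12\frac{\mathrm{d}^+}{\mathrm{d}t}\sfd^2(u(t),v)+\frac\lambda2\sfd^2(u(t),v)\le\phi(v)-\phi(u(t))
 \quad\text{for all }t>0,\ v\in\dom(\phi).
\end{equation}
Here, $\frac{\mathrm{d}^+}{\mathrm{d}t}$ is the upper right Dini derivative and $\dom(\phi)=\{\phi<\infty\}$.
Suppose that $\phi_1\le\phi_2\le\dots$ and $\phi=\sup_h\phi_h$ are proper and lower semicontinuous, and that each of them generates such a flow.
Muratori and Savar\'e~\cite[Remark~5.17]{MS26} pose the open problem of whether the flows of $\phi_h$ always converge to the flow of $\phi$.

The main purpose of this paper is to show that they do. Moreover, the existence of the flow of $\phi$ turns out to be a consequence and need not be assumed, and the distance may increase together with the energy. We complement this with an existence theorem for limit flows of non-monotone sequences.

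\subsection{Related literature}

For quadratic forms, the monotone convergence theorem goes back to Kato~\cite{Kat66} and Simon~\cite{Sim78}.
For convex functionals on Hilbert spaces, increasing sequences converge in the sense of Mosco, which implies the convergence of resolvents and semigroups~\cite{Bre73,Att84}.
This theory was carried over to Hadamard spaces by Kuwae--Shioya~\cite{KS08} and Ba\v{c}\'ak~\cite{Bac15}.
In Wasserstein spaces, Ambrosio, Savar\'e and Zambotti~\cite{ASZ09} proved the stability of entropy flows with respect to log-concave reference measures.
In each of these settings, a weak notion of convergence with good compactness properties is available.

The metric formulation~\eqref{EQ:evi} was introduced in~\cite{AGS08}. Its consequences were studied by Muratori and Savar\'e in~\cite{MS20}, where they show that, once an EVI flow exists, it agrees with the curves of maximal slope and is approximated by minimising movements.
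The work closest to ours is their second paper~\cite{MS26}, which treats $\Gamma$-convergent sequences without coercivity.
If the limit flow exists, they prove that convergence of the flows is equivalent to a $\Gamma$-limsup inequality for the slopes~\cite[Theorem~4.1]{MS26}.
Under this inequality, they construct the limit flow provided that the limit functional is approximately $\lambda$-convex, has a geodesic domain, or admits curves satisfying the energy--dissipation inequality~\cite[Theorems~4.6 and~4.11]{MS26}.
The slope inequality is automatic for nonincreasing sequences. Nondecreasing sequences are covered under coercivity and lower semicontinuity hypotheses with respect to an auxiliary weak topology~\cite[Proposition~5.14 and Remark~5.17]{MS26}.
We remove these hypotheses altogether and, in complete spaces, we also remove the additional assumptions on the limit functional in the existence theorem.

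Our proofs use several known ideas.
Combining the incremental minimisation problems into one functional with rapidly decreasing weights is due to Mielke and Ortiz~\cite{MO08}; see~\cite{RSSS19} for the time-continuous metric theory.
The comparison of a discrete curve with the flow through the integrated EVI follows~\cite[Sections~4 and~5]{MS20}.
The argument in Section~\ref{SEC:gamma} adapts the proof of flow invariance by an ordering or variational principle~\cite{BB76,Eke74}.
To our knowledge, the use of the optimal value of the weighted functional to obtain a Cauchy estimate for ordered flows is new.

\subsection{Outline}

Section~\ref{SEC:main} recalls the notion of an EVI flow, explains the strategy and states the results.
Section~\ref{SEC:prelim} collects elementary estimates and a lemma on passing to the limit.
In Section~\ref{SEC:monotone}, we prove a comparison estimate for ordered systems and deduce the monotone convergence theorems.
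Section~\ref{SEC:gamma} treats sequences that are not monotone.

\section{Main results}\label{SEC:main}

\subsection{Basic concepts for metric gradient systems}

Throughout, we fix $\lambda\in\R$ and put $\Lambda:=\max\{-\lambda,0\}$. The \textit{slope} of $\phi$ at $x\in\dom(\phi)$ is
\[
 \slope\phi(x):=\limsup_{y\to x}\frac{(\phi(x)-\phi(y))^+}{\sfd(x,y)},
\]
with the value $0$ at isolated points. Outside $\dom(\phi)$, we set $\slope\phi=+\infty$.

\begin{definition}[$\lambda$-system]
A triple $(X,\sfd,\phi)$ is a \textit{$\lambda$-system} if
\begin{enumerate}
 \item $(X,\sfd)$ is a complete metric space,
 \item $\phi:X\to(-\infty,+\infty]$ is proper and lower semicontinuous,
 \item for every $x\in\cdom\phi$ there is $u\in C([0,\infty);X)$ satisfying $u(0)=x$, $u(t)\in\dom(\phi)$ for $t>0$, and~\eqref{EQ:evi}.
\end{enumerate}
\end{definition}

The curve in (iii) is unique, and we write $S_tx:=u(t)$. Every $\lambda$-system is a $(-\Lambda)$-system with the same flow.
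The following facts can be found in~\cite[Section~3, in particular Theorem~3.5]{MS20}. Together with Ekeland's principle (Lemma~\ref{LEM:ekeland}), they are the only external results used in our proofs.

\begin{proposition}[Properties of EVI flows]\label{PRO:known}
Let $(X,\sfd,\phi)$ be a $\lambda$-system, let $x,y\in\cdom\phi$, and put $u(t):=S_tx$, $g(t):=\slope\phi(u(t))$.
\begin{enumerate}
 \item $(S_t)_{t\ge0}$ is a semigroup, and
 \begin{equation}\label{EQ:contraction}
  \sfd(S_tx,S_ty)\le e^{\Lambda t}\sfd(x,y).
 \end{equation}
 \item The curve $u$ is locally Lipschitz in $(0,\infty)$. With $|\dot u|$ denoting its metric speed,
 \begin{equation}\label{EQ:edb}
  \phi(u(s))-\phi(u(t))=\int_s^t|\dot u|^2\dd r=\int_s^tg^2\dd r,\qquad 0<s<t.
 \end{equation}
 If $x\in\dom(\phi)$, this also holds for $s=0$.
 \item The function $t\mapsto e^{-\Lambda t}g(t)$ is nonincreasing in $[0,\infty)$ and finite in $(0,\infty)$.
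 \item If $\slope\phi(w)<\infty$, then
 \begin{equation}\label{EQ:subgradient}
  \phi(v)\ge\phi(w)-\slope\phi(w)\,\sfd(v,w)-\frac\Lambda2\sfd^2(v,w)\quad\text{for all }v\in X.
 \end{equation}
\end{enumerate}
\end{proposition}

By~\eqref{EQ:edb} and the Cauchy--Schwarz inequality,
\begin{equation}\label{EQ:hoelder}
 \sfd^2(u(s),u(t))\le(t-s)\bigl(\phi(u(s))-\phi(u(t))\bigr),\qquad0\le s<t.
\end{equation}
Integrating~\eqref{EQ:evi}, we further obtain for $v\in\dom(\phi)$ and $0\le s<t$
\begin{equation}\label{EQ:evi_int}
 \begin{aligned}
 \sfd^2(u(t),v)-\sfd^2(u(s),v)+\lambda\int_s^t\sfd^2(u(r),v)\dd r
 &\le2\int_s^t\bigl(\phi(v)-\phi(u(r))\bigr)\dd r\\
 &\le2(t-s)\bigl(\phi(v)-\phi(u(t))\bigr).
 \end{aligned}
\end{equation}

\subsection{Our strategy}

\paragraph{Motivation}
If $\phi_h$ increases to $\phi$, the Moreau--Yosida values
\begin{equation}\label{EQ:moreau}
 \inf_{y\in X}\Bigl\{\phi_h(y)+\frac1{2\tau}\sfd^2(x,y)\Bigr\}
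\end{equation}
increase and are bounded above. Hence, for large $h\le k$, a minimiser at level $k$ is an almost minimiser at level $h$.
In a Hilbert space, uniform convexity turns this into a Cauchy estimate for the resolvents, which can then be iterated.
In a metric space, the squared distance has no such convexity. The EVI only confines the almost minimisers to a small set whose diameter depends on $\tau$.
The second time step therefore starts from a point that depends on $h$, and monotonicity is lost.
In addition, the limit of~\eqref{EQ:moreau} may be strictly smaller than the corresponding value for $\phi$, see Remark~\ref{REM:examples}.

\paragraph{Minimising over whole trajectories}
We restore monotonicity by treating all time steps at once. For a fixed initial point $x_0$, consider
\begin{equation}\label{EQ:J}
 \mathcal J(\bfx):=\sum_{n=0}^{N-1}\theta^n\Bigl(\phi(x_{n+1})+\frac1{2\tau}\sfd^2(x_n,x_{n+1})\Bigr),
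 \qquad V(x_0):=\inf_{\bfx\in X^N}\mathcal J(\bfx),
\end{equation}
where $\bfx=(x_1,\dots,x_N)$ and $0<\theta\ll1$. The number $V(x_0)$ increases with $\phi$ and with $\sfd$.
We show that \emph{every} almost minimiser of $\mathcal J$ stays close to the flow, with constants that do not depend on the system.
If two ordered systems have almost the same value $V(x_0)$, they have a common almost minimiser, so their flows are close.
The convergence of the flows thus reduces to that of a bounded monotone sequence of real numbers, whose limit we never have to identify.

The error estimates in~\cite{MS20} concern minimisers selected by Ekeland's principle, which come with a bound on the slope. An almost minimiser for $\phi_k$ carries no such bound for $\phi_h$.
We therefore prove an error estimate that only requires a discrete energy--dissipation inequality.

\subsection{Notation, hypotheses, and main results}

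\subsubsection{Convergence of gradient systems}\label{SUBSUBSEC:convergence}

Let $(X_h,\sfd_h)$, $h\in\N$, and $(X,\sfd)$ be complete metric spaces, and let $p_h:X\to X_h$ satisfy
\begin{equation}\label{EQ:projections}
 \sfd_h(p_hx,p_hy)\le\sfd(x,y)=\lim_{k\to\infty}\sfd_k(p_kx,p_ky)\quad\text{for all }x,y\in X.
\end{equation}
For $x^h\in X_h$ and $x\in X$, we write $x^h\to x$ if $\sfd_h(x^h,p_hx)\to0$. On a fixed space, we always take $p_h=\mathrm{id}$.
Functionals $\phi_h$ on $X_h$ \textit{$\Gamma$-converge} to $\phi$ if $x^h\to x$ implies $\liminf_h\phi_h(x^h)\ge\phi(x)$, and if every $x$ has a \textit{recovery sequence} $x^h\to x$ with $\phi_h(x^h)\to\phi(x)$.

\begin{definition}[Convergence of systems]\label{DEF:convergence}
The $\lambda$-systems $(X_h,\sfd_h,\phi_h)$ with flows $S^h$ \textit{converge} to the $\lambda$-system $(X,\sfd,\phi)$ if, whenever $x^h\in\cdom{\phi_h}$ and $x^h\to x\in\cdom\phi$,
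\begin{subequations}
\begin{align}
 \sup_{t\in[0,T]}\sfd_h(S^h_tx^h,p_hS_tx)&\to0&&\text{for all }T<\infty,\label{EQ:conv_flow}\\
 \phi_h(S^h_tx^h)&\to\phi(S_tx)&&\text{for all }t>0,\label{EQ:conv_energy}\\
 \slope{\phi_h}(S^h_tx^h)&\to\slope\phi(S_tx)&&\text{for all but countably many }t>0.\label{EQ:conv_slope}
\end{align}
\end{subequations}
\end{definition}

\subsubsection{Monotone convergence}

Our first result solves the problem raised in~\cite[Remark~5.17]{MS26}.

\begin{theorem}[Monotone convergence]\label{TH:monotone}
Let $(X,\sfd,\phi_h)$, $h\in\N$, be $\lambda$-systems such that $\phi_h\le\phi_{h+1}$ and $\phi:=\sup_h\phi_h$ is proper.
Then $(X,\sfd,\phi)$ is a $\lambda$-system, and the systems $(X,\sfd,\phi_h)$ converge to it.
\end{theorem}

\begin{remark}\label{REM:examples}
Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$, and let $I_C$ be equal to $0$ on $C$ and to $+\infty$ elsewhere.
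\begin{enumerate}
 \item The Moreau--Yosida regularisations may have the wrong limit, even in a geodesic space.
 Let $X$ be the unit sphere of $\ell^2$ with the angular distance, and let $\phi_h=I_{C_h}$ with $C_h=\{x\in X:x_0\ge\frac12,\ x_1=\dots=x_h=0\}$.
 These are $0$-systems with stationary flows, and $\phi=I_{\{e_0\}}$.
 At $x=-e_0$, the value~\eqref{EQ:moreau} equals $(2\pi/3)^2/(2\tau)$ for every $h$, whereas it equals $\pi^2/(2\tau)$ for $\phi$.
 \item Monotonicity cannot be replaced by $\Gamma$-convergence together with $\phi_h\le\phi$; see~\cite[Section~4.4]{MS26} for a related example.
 On $\ell^2$, the functionals $\phi_h(x)=-x_0+I_{[0,e_0+e_h]}(x)$ lie below their $\Gamma$-limit $I_{\{0\}}$, but $S^h_t0=\frac t2(e_0+e_h)$ for $t\le2$.
 \item The condition $x\in\cdom\phi$ cannot be dropped. For $\phi_h=h\psi$ with $\min\psi=0$, the limit $h\to\infty$ is the long-time limit of the flow of $\psi$. By Baillon's example~\cite{Bai78}, it need not exist in the strong topology of a Hilbert space.
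\end{enumerate}
\end{remark}

Theorem~\ref{TH:monotone} is a special case of a result in which the space and the distance vary too.

\begin{assumption}\label{ASS:tower}
The triples $(X_h,\sfd_h,\phi_h)$, $h\in\N$, are $\lambda$-systems, and $\pi_h:X_{h+1}\to X_h$ are $1$-Lipschitz maps with $\phi_h\circ\pi_h\le\phi_{h+1}$.
There are points $o_h\in X_h$ such that $\pi_ho_{h+1}=o_h$ for all $h$ and $\sup_h\phi_h(o_h)<\infty$.
\end{assumption}

For $h\le k$, we write $\pi_{hk}:=\pi_h\circ\dots\circ\pi_{k-1}:X_k\to X_h$, with $\pi_{hh}=\mathrm{id}$. The \textit{inverse limit} is defined by
\begin{gather*}
 X_\infty:=\Bigl\{(x_h)_h\in\prod_hX_h:\ \pi_hx_{h+1}=x_h\text{ for all }h,\ \sup_h\sfd_h(x_h,o_h)<\infty\Bigr\},\\
 \sfd_\infty(x,y):=\sup_h\sfd_h(p_hx,p_hy),\qquad\phi_\infty(x):=\sup_h\phi_h(p_hx),
\end{gather*}
where $p_h$ is the $h$-th coordinate map. Both suprema are monotone limits. In particular, \eqref{EQ:projections} holds.

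\begin{theorem}[Inverse limits]\label{TH:tower}
Suppose Assumption~\ref{ASS:tower}.
\begin{enumerate}
 \item $(X_\infty,\sfd_\infty,\phi_\infty)$ is a $\lambda$-system, and the systems $(X_h,\sfd_h,\phi_h)$ converge to it.
 \item For all $\ve,T,E>0$ there is $M<\infty$, depending only on $\ve,T,E$ and $\Lambda$, with the following property.
 If $\phi_1\ge0$, $\phi_\infty(x)\le E$ and $u^h(t):=S^h_tp_hx$, then for any $h_1<h_2<\dots$ at most $M$ indices $i$ satisfy
 \begin{equation}\label{EQ:fluctuation}
  \sup_{t\in[0,T]}\sfd_{h_i}\bigl(u^{h_i}(t),\pi_{h_ih_{i+1}}u^{h_{i+1}}(t)\bigr)>\ve.
 \end{equation}
\end{enumerate}
\end{theorem}

Both theorems are proved in Subsection~\ref{SUBSEC:proof_tower}.

\begin{remark}
With $\pi_h=\mathrm{id}$, Theorem~\ref{TH:tower} covers energies and distances that increase simultaneously on a fixed set.
Another example is given by the Wasserstein spaces $X_h=\mathcal P_2(\R^h)$, the marginal maps $\pi_h$, and the relative entropies with respect to a consistent family of log-concave probability measures. This is close to the setting of~\cite{ASZ09}.
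\end{remark}

\subsubsection{Sequences that are not monotone}

The next result shows that, in a complete space, the convexity and geodesic hypotheses of~\cite[Theorem~4.6]{MS26} are not needed.

\begin{theorem}[Existence of the limit flow]\label{TH:gamma}
Let $(X,\sfd,\phi_h)$ be $\lambda$-systems such that $\phi_h$ $\Gamma$-converges to a proper functional $\phi:X\to(-\infty,+\infty]$.
Assume that for every $x$ with $\slope\phi(x)<\infty$ there are points $x^h$ with
\begin{equation}\label{EQ:slope_condition}
 x^h\to x,\qquad\limsup_{h\to\infty}\slope{\phi_h}(x^h)\le\slope\phi(x).
\end{equation}
Then $(X,\sfd,\phi)$ is a $\lambda$-system, and the systems $(X,\sfd,\phi_h)$ converge to it.
\end{theorem}

By~\cite[Theorem~4.1]{MS26}, condition~\eqref{EQ:slope_condition} is also necessary for the conclusion.
Combining Theorems~\ref{TH:monotone} and~\ref{TH:gamma}, we obtain a criterion that involves neither slopes nor a weak topology.

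\begin{corollary}[Mosco-type criterion]\label{COR:mosco}
Let $\phi_j\nearrow\phi$ be as in Theorem~\ref{TH:monotone}, and let $(X,\sfd,\psi_h)$ be $\lambda$-systems such that
\begin{enumerate}
 \item for every $j\in\N$, $a>0$ and bounded set $B\subset X$, we have $\psi_h\ge\phi_j-a$ on $B$ for all large $h$;
 \item for every $x\in\dom(\phi)$ there is a sequence $x^h\to x$ with $\limsup_h\psi_h(x^h)\le\phi(x)$.
\end{enumerate}
Then the systems $(X,\sfd,\psi_h)$ converge to $(X,\sfd,\phi)$.
\end{corollary}

The proofs of Theorem~\ref{TH:gamma} and Corollary~\ref{COR:mosco} are given in Section~\ref{SEC:gamma}.

\begin{remark}[Relation to Mosco convergence]
On a separable Hilbert space, a proper, convex, lower semicontinuous $\phi$ is the supremum of a sequence of continuous affine functions. Let $\phi_j$ be the maximum of the first $j$ of them.
By the weak compactness of balls, (i) is then equivalent to the liminf inequality along weakly convergent sequences.
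Corollary~\ref{COR:mosco} thus contains the classical convergence theorem for flows of Mosco convergent functionals on such spaces.
Expressing the liminf inequality through minorants is familiar from the theory of slice convergence~\cite{Bee93}.
\end{remark}

\section{Properties of EVI flows and their limits}\label{SEC:prelim}

We begin with an inequality that bounds the distance from the flow to a given point. It is used in both Sections~\ref{SEC:monotone} and~\ref{SEC:gamma}. The two lemmas after it allow us to work with nonnegative energies, and the last one reduces Definition~\ref{DEF:convergence} to the convergence of a dense set of trajectories.

\begin{lemma}\label{LEM:error}
Let $(X,\sfd,\phi)$ be a $\lambda$-system, $x,y\in\dom(\phi)$ and $D(r):=\phi(x)-\phi(S_rx)$. For all $s>0$,
\begin{equation}\label{EQ:error}
 \sfd^2(S_sx,y)\le(1+2\Lambda s)\sfd^2(x,y)-2s\bigl(\phi(x)-\phi(y)\bigr)+2\int_0^sD(r)\dd r+2\Lambda s^2D(s).
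\end{equation}
\end{lemma}

\begin{proof}
Use the first inequality in~\eqref{EQ:evi_int} on $[0,s]$ with $v=y$. By~\eqref{EQ:hoelder}, we have $\sfd^2(S_rx,y)\le2sD(s)+2\sfd^2(x,y)$ for $r\le s$, which bounds the term containing $\lambda$.
\end{proof}

\begin{lemma}[Truncation]\label{LEM:truncation}
If $(X,\sfd,\phi)$ is a $\lambda$-system and $c\in\R$, then $(X,\sfd,(\phi-c)^+)$ is a $(-\Lambda)$-system. Its flow starting from $x$ agrees with $S_tx$ on $[0,T]$ whenever $\phi(S_Tx)>c$.
\end{lemma}

\begin{proof}
Let $t_*:=\inf\{t\ge0:\phi(S_tx)\le c\}\in[0,\infty]$ and $u(t):=S_{\min\{t,t_*\}}x$.
For $0<t<t_*$ we have $\phi(u(t))>c$, and the required inequality follows from~\eqref{EQ:evi} and $\phi(v)-c\le(\phi(v)-c)^+$.
For $t\ge t_*$, the curve is constant and $\phi(u(t))\le c$ by lower semicontinuity. The required inequality then reads $-\frac\Lambda2\sfd^2(u(t),v)\le(\phi(v)-c)^+$, which is true.
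Finally, $\phi(S_Tx)>c$ implies $t_*\ge T$.
\end{proof}

\begin{lemma}\label{LEM:apriori}
Let $(X,\sfd,\phi)$ be a $\lambda$-system with $\phi(x)\le E$ and $\phi\ge-A-B\sfd^2(\cdot,x)$, where $A,B\ge0$. Then $\phi(S_Tx)$ is bounded below by a constant depending only on $A,B,E,T$ and $\Lambda$.
\end{lemma}

\begin{proof}
Put $n:=1+\lfloor2BT\rfloor$ and $t:=T/n$, so that $Bt\le\frac12$. From~\eqref{EQ:hoelder} we get $\sfd^2(x,S_tx)\le2t(E+A)$. By~\eqref{EQ:contraction}, $\sfd(x,S_Tx)\le ne^{\Lambda T}\sfd(x,S_tx)$. It remains to insert this into the lower bound for $\phi$.
\end{proof}

\begin{lemma}[Limit passage]\label{LEM:limit}
In the setting of Subsection~\ref{SUBSUBSEC:convergence}, let $(X_h,\sfd_h,\phi_h)$ be $\lambda$-systems, and let $\phi_h$ $\Gamma$-converge to a proper, lower semicontinuous $\phi:X\to(-\infty,+\infty]$.
Assume that for every $x$ in a dense subset $\mathcal D$ of $\dom(\phi)$ there are $x^h\in\dom(\phi_h)$ and $u_x\in C([0,\infty);X)$ such that $x^h\to x$ and
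\begin{equation}\label{EQ:dense_convergence}
 \sup_{t\in[0,T]}\sfd_h(S^h_tx^h,p_hu_x(t))\to0\quad\text{for all }T<\infty.
\end{equation}
Then $(X,\sfd,\phi)$ is a $\lambda$-system, and the systems $(X_h,\sfd_h,\phi_h)$ converge to it.
\end{lemma}

\begin{proof}
\emph{Step 1: The limit flow.}
By~\eqref{EQ:projections} and~\eqref{EQ:contraction}, we have $u_x(0)=x$ and $\sfd(u_x(t),u_y(t))\le e^{\Lambda t}\sfd(x,y)$ for $x,y\in\mathcal D$.
Since $X$ is complete, $x\mapsto u_x$ extends to $\cdom\phi$ with the same properties.
Let $x\in\cdom\phi$, and let $x^h\in\cdom{\phi_h}$ be any sequence with $x^h\to x$. Such sequences exist by a diagonal argument.
The triangle inequality shows that the upper limit of the supremum in~\eqref{EQ:dense_convergence} is at most $2e^{\Lambda T}\sfd(x,y)$ for every $y\in\mathcal D$. Hence \eqref{EQ:dense_convergence} holds for these data too.

Write $u^h(t):=S^h_tx^h$ and $u:=u_x$. Let $v^h$ be a recovery sequence for $v\in\dom(\phi)$. Then $\sfd_h(u^h(r),v^h)\to\sfd(u(r),v)$, boundedly on bounded time intervals.
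Passing to the limit in~\eqref{EQ:evi_int}, we obtain for $0\le s<t$
\[
 \sfd^2(u(t),v)-\sfd^2(u(s),v)+\lambda\int_s^t\sfd^2(u(r),v)\dd r\le2(t-s)\bigl(\phi(v)-\phi(u(t))\bigr).
\]
In particular, $u(t)\in\dom(\phi)$ for $t>0$. Dividing by $2(t-s)$, letting $t\searrow s$ and using the lower semicontinuity of $\phi$ gives~\eqref{EQ:evi}. Thus $(X,\sfd,\phi)$ is a $\lambda$-system and~\eqref{EQ:conv_flow} holds.

\smallskip
\emph{Step 2: Energies and slopes.}
Put $g_h:=\slope{\phi_h}(u^h)$ and $g:=\slope\phi(u)$. For each $t>0$, the sequence $\phi_h(u^h(t))$ is bounded above by~\eqref{EQ:evi_int} with $s=0$ and $v=v^h$, and it is bounded below by the liminf inequality.
By Proposition~\ref{PRO:known}~(iii), for $0<\sigma<t$,
\begin{equation}\label{EQ:slope_sandwich}
 \frac{e^{-2\Lambda\sigma}}\sigma\int_t^{t+\sigma}g_h^2\dd r\le g_h^2(t)\le\frac{e^{2\Lambda\sigma}}\sigma\int_{t-\sigma}^tg_h^2\dd r.
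\end{equation}
Together with~\eqref{EQ:edb}, this shows that $g_h(t)$ is bounded in $h$.
We apply~\eqref{EQ:subgradient} to $\phi_h$ with $w=u^h(t)$, letting $v$ run through a recovery sequence for $u(t)$. This gives $\limsup_h\phi_h(u^h(t))\le\phi(u(t))$, and~\eqref{EQ:conv_energy} follows.
By~\eqref{EQ:edb}, the integrals in~\eqref{EQ:slope_sandwich} now converge to those of $g^2$. Letting $\sigma\searrow0$, we find $g_h(t)\to g(t)$ at every continuity point of $g$. As $e^{-\Lambda t}g(t)$ is monotone, this proves~\eqref{EQ:conv_slope}.
\end{proof}

\section{Comparison estimate and monotone convergence}\label{SEC:monotone}

In Subsections~\ref{SUBSEC:discrete} and~\ref{SUBSEC:weighted}, $(X,\sfd,\phi)$ is a $\lambda$-system with $\phi\ge0$. We fix $T,E>0$ and $\delta\in(0,\frac14]$, and we define
\begin{equation}\label{EQ:parameters}
\begin{gathered}
 K:=1+\lfloor\Lambda T/\delta\rfloor,\qquad L:=\lceil\delta^{-3}\rceil,\qquad N:=KL,\qquad\tau:=\frac TN,\\
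 \eta:=\frac{\delta E}N,\qquad\theta:=\frac\delta{5N},\qquad\gamma:=\theta^NE,\qquad\ve_\delta:=e^{\Lambda T}\sqrt{\delta ET}.
\end{gathered}
\end{equation}
These numbers depend only on $\delta,T,E$ and $\Lambda$. Note that $\Lambda L\tau\le\delta$.

\subsection{A discrete energy--dissipation principle}\label{SUBSEC:discrete}

In the following estimate, the squared slope is replaced by the mean dissipation $G_n$ of the flow during one time step. The sequence $(G_n)$ may oscillate. We deal with this by splitting time into blocks on which $G_n$ stays above $(1-\delta)$ times its initial value.

\begin{proposition}\label{PRO:discrete}
Let $x_0,\dots,x_N\in\dom(\phi)$ with $\phi(x_0)\le E$, and put $G_n:=\frac1\tau\bigl(\phi(x_n)-\phi(S_\tau x_n)\bigr)\ge0$. Assume that
\begin{equation}\label{EQ:dedi}
 \phi(x_{n+1})+\frac1{2\tau}\sfd^2(x_n,x_{n+1})+\frac\tau2G_n\le\phi(x_n)+\eta,\qquad0\le n<N.
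\end{equation}
Then $\sfd(x_{\lfloor t/\tau\rfloor},S_tx_0)\le14\ve_\delta$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: Estimate on one block.}
Let $0\le m<m'\le N$ be such that
\begin{equation}\label{EQ:block}
 m'-m\le L,\qquad G_n\ge(1-\delta)G_m\quad\text{for }m\le n<m'.
\end{equation}
We abbreviate $x:=x_m$, $y:=x_{m'}$, $G:=G_m$, $s:=(m'-m)\tau$ and
\[
 \Delta:=\phi(x)-\phi(y)+(m'-m)\eta=\phi(x)-\phi(y)+s\delta E/T.
\]
Summing~\eqref{EQ:dedi} over the block and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{EQ:block_edi}
 \sfd^2(x,y)+(1-\delta)s^2G\le2s\Delta.
\end{equation}
In particular, $\Delta\ge0$ and $sG\le3\Delta$.

Let $g(r):=\slope\phi(S_rx)$ and $D(r):=\phi(x)-\phi(S_rx)=\int_0^rg^2$. For $r\le\tau$ we have $D(r)\le\tau G$.
For $\tau\le r\le s$, Proposition~\ref{PRO:known}~(iii) gives
\[
 g^2(r)\le\frac{e^{2\Lambda s}}\tau\int_0^\tau g^2=e^{2\Lambda s}G.
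\]
Since $\Lambda s\le\delta\le\frac14$, we have $e^{2\Lambda s}\le1+3\delta\le2$. Therefore,
\[
 D(r)\le(1+3\delta)G\max\{r,\tau\}\quad\text{for }0\le r\le s.
\]
We insert this bound and~\eqref{EQ:block_edi} into~\eqref{EQ:error} and obtain
\begin{align*}
 \sfd^2(S_sx,y)
 &\le\bigl(2s\Delta-(1-\delta)s^2G\bigr)+4\delta s\Delta-2s\Bigl(\Delta-\frac{s\delta E}T\Bigr)
   +(1+3\delta)G(s^2+\tau^2)+4\delta s^2G\\
 &\le\frac{2\delta E}Ts^2+4\delta s\Delta+8\delta s^2G+2\tau^2G\\
 &\le\frac{2\delta E}Ts^2+28\delta s\Delta+2\tau^2G.
\end{align*}
Hence,
\begin{equation}\label{EQ:block_estimate}
 \sfd(S_sx,y)\le s\sqrt{2\delta E/T}+6\sqrt{\delta s\Delta}+\tau\sqrt{2G}.
\end{equation}

\smallskip
\emph{Step 2: Choice of the blocks.}
Fix $1\le n\le N$ and set $m_0:=0$. As long as $m_i<n$, let $m_{i+1}$ be the smallest integer $m>m_i$ for which
\[
 m=n,\quad\text{or}\quad m\text{ is a multiple of }L,\quad\text{or}\quad G_m<(1-\delta)G_{m_i}.
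\]
This yields $0=m_0<\dots<m_I=n$, and every pair $(m_i,m_{i+1})$ satisfies~\eqref{EQ:block}. Denote the corresponding quantities from Step~1 by $s_i$ and $\Delta_i$.
Since $\phi\ge0$ and $N\eta\le E/4$, telescoping gives
\begin{equation}\label{EQ:sums}
 \sum_{i<I}s_i\le T,\qquad\sum_{i<I}\Delta_i\le\frac54E,\qquad\sum_{m<N}\tau G_m\le\frac52E.
\end{equation}
Every multiple $jL<n$ is one of the $m_i$. Any further $m_i<n$ in $(jL,(j+1)L)$ was selected by the third rule. Thus, within $[jL,(j+1)L)$, the values $G_{m_i}$, $i<I$, start at $G_{jL}$ and decrease at least geometrically with ratio $1-\delta$.
Using $1-\sqrt{1-\delta}\ge\delta/2$, the Cauchy--Schwarz inequality, \eqref{EQ:sums} and $K\tau=T/L\le\delta^3T$, we infer
\begin{equation}\label{EQ:geometric}
 \sum_{i<I}\tau\sqrt{2G_{m_i}}\le\frac2\delta\sum_{j<K}\tau\sqrt{2G_{jL}}\le\frac2\delta\sqrt{5EK\tau}\le2\sqrt{5\delta ET}.
\end{equation}

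\smallskip
\emph{Step 3: Conclusion.}
By the semigroup property, \eqref{EQ:contraction} and \eqref{EQ:block_estimate}--\eqref{EQ:geometric},
\[
 \sfd(x_n,S_{n\tau}x_0)\le e^{\Lambda T}\sum_{i<I}\sfd(x_{m_{i+1}},S_{s_i}x_{m_i})
 \le\bigl(\sqrt2+3\sqrt5+2\sqrt5\bigr)\ve_\delta\le13\ve_\delta.
\]
For $n=0$, this bound is trivial. If $n=\lfloor t/\tau\rfloor$, then \eqref{EQ:hoelder} gives $\sfd(S_{n\tau}x_0,S_tx_0)\le\sqrt{\tau E}\le\ve_\delta$, which completes the proof.
\end{proof}

\subsection{The weighted functional}\label{SUBSEC:weighted}

We now consider $\mathcal J$ and $V$ from~\eqref{EQ:J} with the parameters~\eqref{EQ:parameters}. Testing with the constant sequence shows that
\begin{equation}\label{EQ:V_bound}
 0\le V(x_0)\le2\phi(x_0).
\end{equation}

\begin{lemma}[Almost minimisers]\label{LEM:almost}
If $\phi(x_0)\le E$ and $\mathcal J(\bfx)\le V(x_0)+\gamma$, then $x_0,\dots,x_N$ satisfy~\eqref{EQ:dedi}.
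\end{lemma}

\begin{proof}
All $x_n$ lie in $\dom(\phi)$ because $\mathcal J(\bfx)<\infty$.
Let $0\le n<N$ and assume inductively that~\eqref{EQ:dedi} holds for all smaller indices. Then $\phi(x_n)\le E+n\eta\le\frac54E$.
Put $y:=S_\tau x_n$ and compare $\bfx$ with $(x_1,\dots,x_n,y,\dots,y)$.
The first $n$ terms of the two sums agree. The terms of index greater than $n$ are nonnegative for $\bfx$, and they add up to at most $2\theta^{n+1}\phi(y)$ for the competitor.
After division by $\theta^n$, we get
\[
 \phi(x_{n+1})+\frac1{2\tau}\sfd^2(x_n,x_{n+1})\le\phi(y)+\frac1{2\tau}\sfd^2(x_n,y)+2\theta\phi(y)+\gamma\theta^{-n}.
\]
Here, $\phi(y)=\phi(x_n)-\tau G_n$, and $\sfd^2(x_n,y)\le\tau^2G_n$ by~\eqref{EQ:hoelder}. Moreover, $2\theta\phi(y)+\gamma\theta^{-n}\le\frac52\theta E+\theta E\le\eta$. This is~\eqref{EQ:dedi} for the index $n$.
\end{proof}

\begin{proposition}[Comparison of ordered systems]\label{PRO:comparison}
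Let $(X',\sfd',\phi')$ be a second $\lambda$-system, with flow $S'$, weighted functional $\mathcal J'$ and value $V'$. Let $\pi:X'\to X$ be $1$-Lipschitz with $\phi\circ\pi\le\phi'$, and let $\phi'(x')\le E$.
Then $V(\pi x')\le V'(x')$. If $V'(x')-V(\pi x')\le\gamma/2$, then
\[
 \sup_{t\in[0,T]}\sfd(S_t\pi x',\pi S'_tx')\le28\ve_\delta.
\]
\end{proposition}

\begin{proof}
Note that $\phi'\ge0$ and $\phi(\pi x')\le E$. We use the initial points $x_0':=x'$ for $\mathcal J'$ and $\pi x'$ for $\mathcal J$. Applying $\pi$ componentwise, we have $\mathcal J(\pi\bfx')\le\mathcal J'(\bfx')$ for every $\bfx'$, which gives the first claim.

For the second, choose $\bfx'$ with $\mathcal J'(\bfx')\le V'(x')+\gamma/2$. Then $\mathcal J(\pi\bfx')\le V(\pi x')+\gamma$, so Lemma~\ref{LEM:almost} and Proposition~\ref{PRO:discrete} apply in both systems. With $n=\lfloor t/\tau\rfloor$, we conclude
\[
 \sfd(S_t\pi x',\pi S'_tx')\le\sfd(S_t\pi x',\pi x'_n)+\sfd'(x'_n,S'_tx')\le28\ve_\delta.\qedhere
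\]
\end{proof}

\subsection{Proof of Theorems~\ref{TH:monotone} and~\ref{TH:tower}}\label{SUBSEC:proof_tower}

Theorem~\ref{TH:monotone} is the case $(X_h,\sfd_h)=(X,\sfd)$, $\pi_h=\mathrm{id}$ of Theorem~\ref{TH:tower}, so we only prove the latter.
We first bound the number of fluctuations. This yields a Cauchy property, from which we construct the limit curves. Lemma~\ref{LEM:limit} then concludes the proof.

\medskip
\emph{Step 1: Statement (ii).}
Since $\phi_1\ge0$, all $\phi_h$ are nonnegative. Choose $\delta\in(0,\frac14]$ with $28\ve_\delta\le\ve$, and let $V_h$ be the value in~\eqref{EQ:J} for the $h$-th system and the initial point $p_hx$.
By Proposition~\ref{PRO:comparison} and~\eqref{EQ:V_bound}, $(V_h)$ is a nondecreasing sequence in $[0,2E]$.
By the same proposition, \eqref{EQ:fluctuation} implies $V_{h_{i+1}}-V_{h_i}>\gamma/2$. This can happen for at most $M:=4E/\gamma=4\theta^{-N}$ indices.

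\medskip
\emph{Step 2: Cauchy property.}
We now drop the sign condition. Let $x\in\dom(\phi_\infty)$, $u^h(t):=S^h_tp_hx$ and $T>0$.
Applying~\eqref{EQ:subgradient} to $\phi_1$ at $w=u^1(1)$, we find $A,B\ge0$ with $\phi_1\ge-A-B\sfd_1^2(\cdot,p_1x)$. Consequently,
\[
 \phi_h\ge\phi_1\circ\pi_{1h}\ge-A-B\sfd_h^2(\cdot,p_hx)\quad\text{for all }h.
\]
As $\phi_h(p_hx)\le\phi_\infty(x)$, Lemma~\ref{LEM:apriori} provides $c\in\R$ such that $\phi_h(u^h(T))>c$ for all $h$.
By Lemma~\ref{LEM:truncation}, the nonnegative functionals $(\phi_h-c)^+$ satisfy Assumption~\ref{ASS:tower} with $-\Lambda$ in place of $\lambda$, and their flows from $p_hx$ agree with $u^h$ on $[0,T]$.
Step~1 therefore applies with $E:=\phi_\infty(x)-c$ and shows that
\begin{equation}\label{EQ:cauchy}
 \omega_h:=\sup_{k\ge h}\ \sup_{t\in[0,T]}\sfd_h\bigl(u^h(t),\pi_{hk}u^k(t)\bigr)\to0\quad\text{as }h\to\infty.
\end{equation}
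Indeed, otherwise we could choose $\ve>0$ and $h_1<h_2<\dots$ such that~\eqref{EQ:fluctuation} holds for every odd $i$.

\medskip
\emph{Step 3: Construction of the limit curve.}
For $j\le h\le k$, we have $\sfd_j(\pi_{jh}u^h,\pi_{jk}u^k)\le\omega_h$ on $[0,T]$. Hence $\pi_{jk}u^k$ converges uniformly, as $k\to\infty$, to a curve $w_j:[0,T]\to X_j$. These curves satisfy
\[
 \pi_jw_{j+1}=w_j,\qquad w_j(0)=p_jx,\qquad\sup_{t\in[0,T]}\sfd_j(u^j(t),w_j(t))\le\omega_j.
\]
By~\eqref{EQ:hoelder}, we also have
\[
 \sfd_j(w_j(s),w_j(t))\le\limsup_{k\to\infty}\sfd_k(u^k(s),u^k(t))\le\sqrt{E|t-s|}\quad\text{for all }j.
\]
Thus $u_x(t):=(w_j(t))_j$ is a continuous curve in $X_\infty$. The limits defining $u_x(t)$ do not depend on $T$, so $u_x$ is defined on $[0,\infty)$. By~\eqref{EQ:cauchy}, it satisfies~\eqref{EQ:dense_convergence} with $x^h=p_hx$.

\medskip
\emph{Step 4: Statement (i).}
It remains to check the other hypotheses of Lemma~\ref{LEM:limit}.
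A Cauchy sequence in $X_\infty$ converges in every coordinate, uniformly with respect to $h$, and the limits are compatible with the continuous maps $\pi_h$. Hence $X_\infty$ is complete.
The functional $\phi_\infty$ is finite at $(o_h)_h$, and it is lower semicontinuous as a supremum of such functionals.
If $x^h\to x$, then $\pi_{jh}x^h\to p_jx$ in $X_j$ for each $j$, so that
\[
 \liminf_{h\to\infty}\phi_h(x^h)\ge\sup_j\liminf_{h\to\infty}\phi_j(\pi_{jh}x^h)\ge\sup_j\phi_j(p_jx)=\phi_\infty(x).
\]
Finally, $(p_hx)_h$ is a recovery sequence for $x$. Lemma~\ref{LEM:limit} now applies with $\mathcal D=\dom(\phi_\infty)$.\qed

\section{Limit flows without monotonicity}\label{SEC:gamma}

\subsection{Proof of Theorem~\ref{TH:gamma}}

At a point of finite slope, the approximating flows follow a direction of steepest descent of $\phi$ for a short time. Without convexity, we have no control of the length of this time. We therefore apply Ekeland's principle in space and time to reach a prescribed final time.
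Recall that $\phi$ is lower semicontinuous, being a $\Gamma$-limit.

\medskip
\emph{Step 1: Points of finite slope.}
The set $\mathcal D:=\{\slope\phi<\infty\}$ is dense in $\dom(\phi)$. Indeed, let $x\in\dom(\phi)$, and let $r>0$ be so small that $\phi\ge\phi(x)-1$ on the closed ball of radius $r$ about $x$. Lemma~\ref{LEM:ekeland} on this ball with $b=2/r$ gives a point $y$ with $\sfd(x,y)\le r/2$ and $\slope\phi(y)\le2/r$.

Let $x\in\mathcal D$ and let $x^h$ be as in~\eqref{EQ:slope_condition}. After changing finitely many terms, we may assume that the slopes $\slope{\phi_h}(x^h)$ are bounded.
We apply~\eqref{EQ:subgradient} to $\phi_h$ at $x^h$, testing with a recovery sequence for $v\in\dom(\phi)$. Together with the liminf inequality, this gives
\[
 \phi(x)\le\liminf_{h\to\infty}\phi_h(x^h)\le\limsup_{h\to\infty}\phi_h(x^h)\le\phi(v)+\slope\phi(x)\,\sfd(v,x)+\frac\Lambda2\sfd^2(v,x).
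\]
Hence $\phi$ is bounded below on bounded sets, and the choice $v=x$ shows that $\phi_h(x^h)\to\phi(x)$.

\medskip
\emph{Step 2: One short time step.}
Let $x\in\mathcal D$ and $x^h$ be as in Step~1, put $g:=\slope\phi(x)$, and let $\kappa>0$. We claim that there are arbitrarily small $s>0$ and corresponding points $y\in X$ with
\begin{equation}\label{EQ:step}
 \phi(y)\le\phi(x),\qquad\sfd(x,y)\le gs,\qquad\limsup_{h\to\infty}\sfd(S^h_sx^h,y)\le\kappa s.
\end{equation}
By Proposition~\ref{PRO:known}, $\phi_h(x^h)-\phi_h(S^h_rx^h)\le re^{2\Lambda r}\slope{\phi_h}^2(x^h)$. We use this in~\eqref{EQ:error}, with a recovery sequence for an arbitrary $y\in\dom(\phi)$, to obtain
\begin{equation}\label{EQ:step_estimate}
 \limsup_{h\to\infty}\sfd^2(S^h_sx^h,y)\le(1+2\Lambda s)\bigl(\sfd^2(x,y)+e^{2\Lambda s}g^2s^2\bigr)-2s\bigl(\phi(x)-\phi(y)\bigr).
\end{equation}
If $g=0$, we take $y=x$. If $g>0$, we choose $y_k\to x$ with $(\phi(x)-\phi(y_k))/\sfd(x,y_k)\to g$ and put $s_k:=\sfd(x,y_k)/g$.
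For $(s,y)=(s_k,y_k)$, the right-hand side of~\eqref{EQ:step_estimate} is $o(s_k^2)$. This proves~\eqref{EQ:step}.

\medskip
\emph{Step 3: Cauchy property.}
Fix $x_0\in\mathcal D$, a sequence $x_0^h$ as in Step~1 and $T>0$. By Proposition~\ref{PRO:known}, the curves $u^h(t):=S^h_tx_0^h$ have a common Lipschitz constant $\ell$ on $[0,T]$. Thus,
\[
 \rho(t,x):=\limsup_{h\to\infty}\sfd(u^h(t),x)
\]
is $\ell$-Lipschitz in $t$ and $1$-Lipschitz in $x$, with $\rho(0,x_0)=0$ and $\sfd(x,x_0)\le\rho(t,x)+\ell T$.
Let $B$ be the open ball of radius $\ell T+1$ about $x_0$, and put
\[
 \psi:=\bigl(\phi-\textstyle\inf_B\phi\bigr)^+,\qquad C:=e^{\Lambda T}(\psi(x_0)+T).
\]
For $\ve\in(0,1)$ with $C\ve<1$, we consider
\[
 F(t,x):=e^{-\Lambda t}\rho(t,x)+\ve\psi(x)-\ve t\quad\text{on }[0,T]\times X.
\]
This functional is lower semicontinuous and bounded below. By Lemma~\ref{LEM:ekeland} with $b:=\ve^2/8$, there is a point $(t,x)$ such that $F(t,x)\le F(0,x_0)=\ve\psi(x_0)$ and
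\begin{equation}\label{EQ:ekeland_point}
 F(t',y)\ge F(t,x)-b\bigl(|t-t'|+\sfd(x,y)\bigr)\quad\text{for all }(t',y)\in[0,T]\times X.
\end{equation}
The first property gives $x\in\dom(\phi)$ and $\rho(t,x)\le C\ve<1$, so that $x\in B$. On $B$, the functionals $\psi$ and $\phi$ differ by a constant. Hence \eqref{EQ:ekeland_point} with $t'=t$ yields $\slope\phi(x)\le(1+b)/\ve\le2/\ve$.

Suppose that $t<T$. Step~2 with $\kappa=\ve/2$ provides $s\in(0,T-t)$ and $y$ satisfying~\eqref{EQ:step}. By~\eqref{EQ:contraction},
\[
 \rho(t+s,y)\le\limsup_{h\to\infty}\bigl(\sfd(S^h_su^h(t),S^h_sx^h)+\sfd(S^h_sx^h,y)\bigr)\le e^{\Lambda s}\rho(t,x)+\frac\ve2s.
\]
Since $\psi(y)\le\psi(x)$, it follows that $F(t+s,y)\le F(t,x)-\frac12\ve s$. On the other hand, \eqref{EQ:ekeland_point} gives
\[
 F(t+s,y)\ge F(t,x)-bs\Bigl(1+\frac2\ve\Bigr)\ge F(t,x)-\frac38\ve s,
\]
a contradiction. Hence $t=T$ and $\rho(T,x)\le C\ve$, which implies
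\[
 \limsup_{h,k\to\infty}\sfd(u^h(T),u^k(T))\le2C\ve.
\]
As $C$ does not depend on $\ve$, the sequence $(u^h(T))_h$ is Cauchy.

Since $T$ was arbitrary and the curves $u^h$ are equi-Lipschitz on bounded intervals, they converge locally uniformly to a continuous curve. Lemma~\ref{LEM:limit} completes the proof.\qed

\subsection{Proof of Corollary~\ref{COR:mosco}}

If $y^h\to y$, then (i) gives $\liminf_h\psi_h(y^h)\ge\phi_j(y)$ for every $j$. Together with (ii), this shows that $\psi_h$ $\Gamma$-converges to $\phi$.
By Theorem~\ref{TH:gamma}, it suffices to verify~\eqref{EQ:slope_condition} for $\psi_h$. We derive it from a local lower bound; compare~\cite[Proposition~5.8]{MS26} for a related sufficient condition.

Let $g:=\slope\phi(x)<\infty$, let $B$ be the closed unit ball about $x$, and put
\[
 m(y):=\phi(x)-g\,\sfd(x,y)-\frac\Lambda2\sfd^2(x,y).
\]
As $t\searrow0$, we have $S_tx\to x$, $\phi(S_tx)\to\phi(x)$ and $\slope\phi(S_tx)\le e^{\Lambda t}g$.
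Let $S^j$ be the flow of $\phi_j$ and let $\sigma>0$. We choose a small $t$ outside the exceptional set in~\eqref{EQ:conv_slope}, and then a large $j$. By Theorem~\ref{TH:monotone}, the point $w:=S^j_tx$ satisfies
\[
 \sfd(w,x)\le\sigma,\qquad\phi_j(w)\ge\phi(x)-\sigma,\qquad\slope{\phi_j}(w)\le g+\sigma.
\]
As $\sigma$ is arbitrary, \eqref{EQ:subgradient} shows that for every $a>0$ there is $j$ with $\phi_j\ge m-a$ on $B$.
By (i) and (ii), we thus find positive numbers $a_h\to0$ and points $z^h$ such that, for large $h$,
\[
 \psi_h\ge m-a_h\ \text{ on }B,\qquad\psi_h(z^h)\le\phi(x)+a_h,\qquad\sfd(z^h,x)\le a_h.
\]
We apply Lemma~\ref{LEM:ekeland} to $\psi_h$ on the closed ball of radius $a_h^{1/2}$ about $x$, starting from $z^h$, with $b=g+a_h^{1/4}$. Let $x^h$ be the resulting point and $r_h:=\sfd(x^h,z^h)$. Then
\[
 (g+a_h^{1/4})r_h\le\psi_h(z^h)-\psi_h(x^h)\le2a_h+g(r_h+a_h)+\frac\Lambda2a_h,
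\]
so that $r_h\le(2+g+\Lambda/2)a_h^{3/4}$. For large $h$, we therefore have $\sfd(x^h,x)<a_h^{1/2}$, and hence $\slope{\psi_h}(x^h)\le g+a_h^{1/4}$. This is~\eqref{EQ:slope_condition}.\qed

\appendix
\section{Appendix}

We use Ekeland's variational principle in the following form.

\begin{lemma}[\cite{Eke74}]\label{LEM:ekeland}
Let $(Y,\sfd)$ be a complete metric space, and let $F:Y\to(-\infty,+\infty]$ be lower semicontinuous and bounded below. For every $y_0\in\dom(F)$ and $b>0$, there is $y\in Y$ such that
\[
 F(y)+b\,\sfd(y,y_0)\le F(y_0)\qquad\text{and}\qquad F(z)\ge F(y)-b\,\sfd(z,y)\quad\text{for all }z\in Y.
\]
\end{lemma}

\end{document}
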